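# Smooth projective two-orbit varieties of Picard number one

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and the new theorem

We work over ℂ. Call *Pasquier varieties* the following smooth projective varieties of Picard number one, constructed in [Pa]:

- the horospherical varieties attached to $(B_m,\omega_{m-1},\omega_m)$ for $m\ge3$, $(B_3,\omega_1,\omega_3)$, $(C_m,\omega_i,\omega_{i+1})$ for $1\le i<m$, $(F_4,\omega_2,\omega_3)$ and $(G_2,\omega_2,\omega_1)$, whose automorphism groups are non-reductive;
- the varieties $\mathbf X_1$ and $\mathbf X_2$, with connected automorphism groups $F_4$ and $G_2\times \mathrm{PGL}_2$.

Pasquier proved that the first item lists all non-homogeneous smooth projective horospherical varieties of Picard number one. He also proved the following.

**Theorem ([Pa, Theorem 0.2]).** *Let $X$ be a smooth projective variety of Picard number one on which $\mathrm{Aut}^0(X)$ has two orbits, and let $Z$ be the closed orbit. Assume:*

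$(*)$ *$\mathrm{Aut}^0(X)$ also has two orbits on the blow-up $\mathrm{Bl}_ZX$.*

*Then $X$ is a Pasquier variety.*

The other classifications of two-orbit varieties that I know assume either that the closed orbit is a divisor (Akhiezer [Ak]) or that the group is reductive (Cupit-Foutou [CF], Smirnov [Sm]). Later work, such as [PP] on deformations and [Ka] on stability of tangent bundles, studies Pasquier's list or keeps hypothesis $(*)$. To my knowledge, without having been able to search the literature, the classification without $(*)$ has remained open. We settle it.

**Theorem 1.** *Let $X$ be a smooth projective variety of Picard number one on which $\mathrm{Aut}^0(X)$ has exactly two orbits. Then $(*)$ holds.*

Combined with Pasquier's results, this gives an unconditional classification.

**Theorem 2.** *A smooth projective variety $X$ of Picard number one admits an action of a connected algebraic group with at most two orbits if and only if it is homogeneous or a Pasquier variety. In particular, $X$ is horospherical and non-homogeneous if and only if $\mathrm{Aut}^0(X)$ is non-reductive and has two orbits.*

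No reductivity, sphericity or condition on the normal bundle is assumed. Section 7 shows that Theorem 1 fails in Picard number two, and that it fails for subgroups of $\mathrm{Aut}^0(X)$.

The fibration in §2 comes from [Ak] and [Pa]. The use of codimension-one subtori, and the division into cases by the rank of the stabilizer, are ideas I recall from [CF]. The proof of Theorem 1 uses none of these classifications.

## 2. Set-up

Let $X$ be as in Theorem 1, with open orbit $O$ and closed orbit $Z$. Put $n=\dim X$ and $c=\operatorname{codim}Z$. If $c=1$ there is nothing to prove, so assume $c\ge2$. We must prove transitivity on $\mathbb P(N_{Z/X})$.

We use the following standard facts. A superscript $S$ denotes fixed points or centralizers.

- The complement of a dense affine open subset of a complete variety has pure codimension one.
- Orbits of a unipotent group $V$ are affine spaces, and they are closed in affine varieties. If a torus $S$ normalizes $V$ and fixes $x$, then $(Vx)^S=V^Sx$.
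- If $S$ is a torus in a connected linear group $G$, then $G^S$ is connected and is transitive on each component of $(G/H)^S$. Fixed loci of tori in smooth varieties are smooth.
- Levi subgroups of a connected linear group are conjugate.

### The group

The Albanese map of $X$ is equivariant, and its image is a single orbit. If it were non-constant, it would be finite because the Picard number is one, and $X$ would be homogeneous. So it is constant, and $\mathrm{Aut}^0(X)$ is linear.

Hence $X$ is unirational, simply connected and Fano, and $H^2(X,\mathbb Z)=\operatorname{Pic}X=\mathbb Z\mathcal L$ with $\mathcal L$ ample. Since $c\geq 2$, the orbit $O$ is simply connected, $\mathcal O(O)=\mathbb C$ and $\operatorname{Pic}O=\mathbb Z$. Taking Proj of anticanonical rings gives:

**(E)** An isomorphism between open subsets of Fano manifolds whose complements have codimension at least two extends to an isomorphism of the manifolds.

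The radical of $\mathrm{Aut}^0(X)$ acts trivially on $Z$, and $O$ has no non-trivial torus as a quotient. So we can discard the central torus of a Levi subgroup without changing the orbits. After a finite cover, we get a group
$$G=L\ltimes R\qquad(L\text{ semisimple and simply connected},\ R\text{ unipotent})$$
with orbits $O$ and $Z$. What follows applies to any such group. The stabilizer $H$ of a point of $O$ is connected, and its character group is $\operatorname{Pic}O=\mathbb Z$.

### Weights

Fix a maximal torus and a Borel subgroup $T\subset B\subset L$. Let $\Phi$ be the root system, $W$ the Weyl group and $(\,,)$ a rational invariant scalar product. Write $e_\gamma$ for root vectors. Simple roots are numbered as in Bourbaki. A standard parabolic subgroup is written $P=L_PP^u$.

If $P$ is maximal, attached to the simple root $\alpha$, the coefficient of $\alpha$ defines a grading $\mathfrak p^u=\bigoplus_{j\geq1}\mathfrak p_j$. The non-zero $\mathfrak p_j$ are irreducible $L_P$-modules, and $\mathfrak p_1$ generates $\mathfrak p^u$ (see [ABS]).

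For $p\in X^T$, let $\mathrm{wt}(p)$ be the weight of $\mathcal L^{-1}_p$. A non-constant $T$-equivariant map $\mathbb P^1\to X$ of $\mathcal L$-degree $m$, where $T$ acts on $T_0\mathbb P^1$ by $\delta$, satisfies
$$\mathrm{wt}(\infty)=\mathrm{wt}(0)+m\delta. \tag{1}$$

Write $Z=L/Q$, with $B$-fixed point $z$ of weight $\lambda$. The $T$-fixed points of $Z$ are the points $z_\xi$ of weight $\xi\in W\lambda$. Put
$$\Phi(\xi)=\{\gamma>0:(\gamma,\xi)<0\}.$$
The unipotent group $U(\xi)$ with these roots is simply transitive on the cell $Bz_\xi$. Let $Z_\xi$ be the closure of this cell. If $Z_\xi$ is stable under $P\supset B$, then every root $\gamma$ of $P$ with $(\gamma,\xi)<0$ belongs to $\Phi(\xi)$.

The local structure theorem [BLV] gives a $T$-stable affine open neighbourhood of $z_\xi$ of the form
$$X_\xi\cong U^-(\xi)\times\Sigma_\xi. \tag{2}$$
Here $U^-(\xi)$ is the unipotent group whose roots are all $\gamma$ with $(\gamma,\xi)<0$, and the isomorphism is given by its action. The slice $\Sigma_\xi$ is smooth, is stable under the Levi subgroup with roots orthogonal to $\xi$, and meets $Z$ only at $z_\xi$, transversally.

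### The fibration

Let $\bar H$ be the image of $H$ in $L$, and let $P$ be minimal among the parabolic subgroups containing $\bar H$. We may assume $P\supset B$. There are equivariant maps
$$O\xrightarrow{\ \pi\ }L/\bar H\longrightarrow Y:=L/P.$$
Let $F=PR/H$ be the fibre of $O\to Y$ over the base point, and put $r=\dim F\geq1$.

By minimality of $P$ and the Borel–Tits theorem, the image of $\bar H$ in $L_P$ is reductive. So the unipotent radical of $H$ lies in $P^uR$. It follows that $F$ is affine, and likewise $P/\bar H$. In particular $P\ne L$.

For a closed irreducible $F_*\subset F$, put $\partial F_*=\overline{F_*}\cap Z$. It has pure dimension $\dim F_*-1$.

Suppose $O^T\neq\emptyset$. Then $F^T\ne\emptyset$, and characters of $P$ restrict injectively to $H$. Thus $P$ is maximal, attached to a simple root $\alpha$. The ample generator of $\operatorname{Pic}Y$ pulls back to a positive power of $\mathcal L|_O$, and the exponent is $1$ because $\omega_\alpha$ is primitive. So every $y\in F^T$ has weight
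$$\mu:=\omega_\alpha .$$
Let $a$ be a root vector of $\mathfrak p$ or a weight vector of $\mathfrak r=\operatorname{Lie}R$, of weight $\delta$, which does not vanish at $y$. The line $\exp(\mathbb Ca)y$ is closed in $F$, so (1) gives
$$\lim_{t\to\infty}\exp(ta)y=z_{\mu+m\delta}\quad\text{for an integer }m\ge1. \tag{3}$$

Finally, the cohomology sequence of the pair $(X,Z)$ gives:

**(C)** If $H^j_c(O,\mathbb Z)=0$ for $j<2e$, then $H^j(X,\mathbb Z)\cong H^j(Z,\mathbb Z)$ for $j\le 2e-2$. If moreover $e\ge2$, then $\lambda$ is a fundamental weight.

This applies with $e=r$ when $F\cong\mathbb A^r$.

## 3. Four lemmas

**Lemma 1.** *If $\partial F$ is a single $P$-orbit, then $(*)$ holds.*

*Proof.* Let $\tilde F$ be the normalization of $\overline F$, and put $\tilde X=G\times^{PR}\tilde F$. The map $\tilde X\to X$ is proper and birational. The preimage of $Z$ is a finite disjoint union of closed orbits of codimension one. By Zariski's connectedness theorem it is a single orbit.

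The ideal $I_Z\mathcal O_{\tilde X}$ is invertible at the generic point of this orbit, hence everywhere. So $\tilde X$ maps equivariantly onto $\mathrm{Bl}_ZX$. ∎

**Lemma 2.** *Let $F_*\subset F$ be closed, irreducible and $B$-stable, and let $Z_\xi$ be a component of $\partial F_*$. Then $\overline{F_*}\cap X_\xi\cong U(\xi)\times C$, where $C$ is an irreducible $T$-stable curve which contains $z_\xi$ and meets $F_*$.*

*Proof.* By (2), $X_\xi$ is the product of $U(\xi)$ with a $T$-stable subvariety through $z_\xi$. The variety $\overline{F_*}$ is $U(\xi)$-stable and has dimension $\dim U(\xi)+1$. ∎

**Lemma 3.** *(a) A connected reductive subgroup of $L$ which fixes a point of $L/\bar H$ fixes a point of the $\pi$-fibre above it.*

*(b) Let $S\subset L$ be a torus. If both $S$ and $R^S$ fix $x\in O$, then $Lx$ is closed in $O$.*

*Proof.* Take $H=G_x$. The fibre $Rx$ is homogeneous under $HR=\bar HR$. Levi subgroups of $H$ and of $\bar H$ are both Levi subgroups of this group, so they are conjugate. This proves (a).

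For (b), choose a Levi subgroup of $\bar H$ containing $S$. It fixes a point of $(Rx)^S=\{x\}$. Hence $\bar Hx$ is an orbit of a unipotent group, and is closed in $Rx$. Now use $O=L\times^{\bar H}Rx$. ∎

Call a root $\gamma$ *free at* $y\in O^T$ if neither $\gamma$ nor $-\gamma$ is a root of the image $\bar G_y$ of $G_y$ in $L$. If $y\in F^T$, every root of $P$ which is not a root of $\bar G_y$ is free, because the image of $\bar G_y$ in $L_P$ is reductive.

**Lemma 4.** *Let $S\subset T$ be a subtorus of codimension one, and let $X'$ be a component of $X^S$ meeting $O$.*

*(a) If $O^T=\emptyset$, then $X'\cong\mathbb P^1$, $X'\cap O\cong\mathbb C^*$ and $L^S=T$.*

*(b) If $S=(\ker\gamma)^0$ and $\gamma$ is free at some $y\in X'\cap O^T$, then $X'\cong\mathbb P^1\times\mathbb P^1$ with the diagonal action of $\mathrm{SL}_2$, and $X'\cap Z$ is the diagonal.*

*In both cases $R^S$ acts trivially on $X'$.*

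*Proof.* (a) The $T$-fixed points of $X'$ lie in $Z$. Their weights are distinct, lie on an affine line, and have norm $|\lambda|$. So there are at most two. By the Białynicki-Birula decomposition there are at least $\dim X'+1$. Thus $X'=\mathbb P^1$ and $X'\cap O=\mathbb C^*$.

Unipotent groups act trivially on $\mathbb C^*$. If $L^S\ne T$, then $L^S$ is generated by $S$ and unipotent subgroups, so $T$ would act trivially too, which is false.

(b) The stabilizer of $y$ in $G^S$ is $TR^S_y$. So $X'\cap O=L^S\times^T R^Sy$ is affine of dimension $2+\dim R^Sy$. Its boundary lies in $Z^S$, which has dimension at most one. Therefore $R^Sy=\{y\}$, and $X'\cap O$ is $\mathrm{SL}_2$ modulo a maximal torus. The only smooth equivariant completion of this surface is $\mathbb P^1\times\mathbb P^1$. ∎

## 4. A dichotomy

**Proposition 5.** *Either $\bar H=P$, or $L$ is transitive on $O$.*

*Proof.* Apply Lemma 2 to $F$ and a component $Z_\xi$ of $\partial F$. Let $x$ be a general point of $C$. If $T$ acts non-trivially on $C$, then $Bx$ is dense in $F$, so $Lx$ is open in $O$. In that case let $S\subset T$ be the codimension-one subtorus fixing $C$. By Lemma 3(b), it then suffices to show that $R^S$ fixes $x$.

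If $O^T=\emptyset$, this follows from Lemma 4(a). So assume $O^T\ne\emptyset$ and $\bar H\ne P$.

*Case 1: $\pi$ is not constant on $C\cap F$.* As $(P/\bar H)^T$ is finite, $T$ acts non-trivially on $C$. A maximal torus of $G_x$ containing $S$ is conjugate to $T$ in $(PR)^S$. Hence the orbit $(PR)^Sx$ contains a point $y\in F^T$. Its image under $\pi$ has positive dimension, so some root of $P^S$ is not a root of $\bar G_y$. This root is free, and Lemma 4(b) shows that $R^S$ fixes $x$.

*Case 2: $\pi(C\cap F)$ is a point.* We show that this is impossible. By Lemma 3(a), choose a $T$-fixed point $y$ above it, and take $H=G_y$. The orbit $U(\xi)\pi(y)$ is dense in the affine variety $P/\bar H$, so it is all of it. In particular $U(\xi)R$ is transitive on $F$, and $F\cong\mathbb A^r$.

The affine $L_P$-variety $P/\bar HP^u$ is then homogeneous under a maximal unipotent subgroup of $L_P$. It has no non-constant highest weight function, so it is a point. Since $T\subset \bar H$, we get $L_P\subset\bar H$.

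As $\bar H\neq P$, we have $\mathfrak p_1\cap\operatorname{Lie}\bar H=0$. Transitivity of $U(\xi)$ now forces $\alpha\in\Phi(\xi)$. Hence $r\ge2$, and $\lambda$ is fundamental by (C).

Since $Z_\xi$ is $P$-stable and $(\alpha,\xi)<0$, the weight $\xi$ is antidominant, and therefore equals $-\omega_\alpha$. So $|\lambda|=|\mu|$. But (3), applied to $e_\alpha$, gives $|\lambda|=|\mu+m\alpha|>|\mu|$, a contradiction. ∎

## 5. The case where $L$ is transitive on $O$

Take $G=L$, and let $N$ be the normal space to $Z$ at $z$. We prove that $L_Q$ is transitive on $\mathbb P(N)$, which gives $(*)$.

### 5.1. The weights of $N$

The set $X^T$ is finite, so $0$ is not a weight of $N$. For a weight $\nu$ of $N$, put $S_\nu=(\ker\nu)^0$, and let $X(\nu)$ be the component of $X^{S_\nu}$ through $z$. Its tangent space at $z$ is not contained in $T_zZ$, so it meets $O$.

*Suppose $O^T=\emptyset$.* By Lemma 4(a), $X(\nu)$ is a curve and $\nu$ is not proportional to a root. The torus $S_\nu$ is maximal in the stabilizer of any point of $X(\nu)\cap O$. All pairs consisting of a point of $O$ and a maximal torus of its stabilizer are conjugate. As $L^{S_\nu}=T$, the curves $X(\nu)$ are therefore conjugate under the normalizer of $T$.

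So these curves have a common degree $m$, and the weights $\nu$ are $W$-conjugate up to sign. By (1), $|\lambda+m\nu|=|\lambda|$. Hence
$$(\nu,\lambda)=-m|\nu|^2/2\quad\text{is independent of }\nu. \tag{4}$$

*Suppose $O^T\neq\emptyset$.* By conjugacy of maximal tori, $X(\nu)\cap O$ is the $L^{S_\nu}$-orbit of a $T$-fixed point. It is not complete, so we are in the situation of Lemma 4(b). The normal and tangent bundles of the diagonal are isomorphic. Thus $\nu$ is a root with $(\nu,\lambda)<0$.

In both cases, the weights of $N$ have multiplicity one, are pairwise non-proportional, and satisfy $(\nu,\lambda)<0$. A central one-parameter subgroup of $L_Q$ therefore contracts $\Sigma_\lambda$ to $z$, and $\Sigma_\lambda\cong N$ as $L_Q$-varieties.

Call an ordered pair $(\nu,\nu')$ of distinct weights *linked* if $\nu'-\nu$ is a root of $L_Q$ and $e_{\nu'-\nu}N_\nu=N_{\nu'}$. If all pairs of weights of a submodule $N'$ are linked, then every $T$-fixed point of $\mathbb P(N')$ has an open orbit. In that case $L_Q$ is transitive on $\mathbb P(N')$.

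We claim that a pair which is not linked satisfies
$$\nu'=\gamma+k\nu\quad\text{for an integer }k\ge1\text{ and a root }\gamma\text{ with }(\gamma,\lambda)>0. \tag{5}$$
Restrict the vector fields of $\mathfrak l$ to $\Sigma_\lambda=N$ and project them to $N$ using (2). The projected fields span the tangent space at each non-zero point of $N_\nu$, since such points lie in $O$. Those coming from $U^-(\lambda)$ are zero, those from $L_Q$ are linear, and those from $Q^u$ vanish at the origin.

So for some root $\gamma$ of $Q^u$, the field $e_\gamma$ has a non-zero $N_{\nu'}$-component along $N_\nu$. By $T$-equivariance this component is a monomial of some degree $k\ge1$, and (5) follows.

### 5.2. The case $O^T=\emptyset$

Suppose that $(\nu,\nu')$ is not linked. By (4) and (5), $k\geq2$. The components of $\nu$ and $\nu'$ in each simple factor have equal norms, so both weights belong to the simple factor $L_1$ containing $\gamma$.

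Put $p=-\langle\nu,\gamma^\vee\rangle\in\mathbb Z$. The equality $|\nu'|=|\nu|$ reads
$$(k^2-1)|\nu|^2=(kp-1)|\gamma|^2,$$
so $p\geq1$. The strict Cauchy–Schwarz inequality $p^2|\gamma|^2<4|\nu|^2$ becomes $(kp-2)^2<p^2$. Hence
$$k=2,\qquad p=1,\qquad |\nu|^2=|\gamma|^2/3.$$

For a non-zero weight $\nu$ and a root $\gamma$, the ratio $|\nu|^2/|\gamma|^2$ lies in $\frac14\mathbb Z$ in types $A_1$ and $C_l$ ($l\ge2$). It is at least $3/8$ in all other types except $A_2$ and $G_2$. In type $G_2$, the value $1/3$ makes $\nu$ a root, which is excluded. So $L_1=\mathrm{SL}_3$.

The weights $\nu,\nu'$ form an angle of $60^\circ$, and their sum is a root. By (4), the $L_1$-component of $\lambda$ is a positive multiple of $-(\nu+\nu')$. It is therefore regular, and $\{\nu,\nu'\}=\{-\omega_1,-\omega_2\}$. By (4) again, $N$ has no other weight.

Take $x\in X(-\omega_1)\cap O$ and $H=L_x$. Write $L=L_1\times L_2$ and $Q=Q_1\times Q_2$. The $S_{-\omega_1}$-modules $\mathfrak l/\mathfrak h=T_xX$ and $T_zX$ are isomorphic. Comparing weights gives $H=H_1\times Q_2$. It also shows that $\mathrm{diag}(1,t,t^{-1})$ has weights $1,0,-1,-1,-2$ on $\mathfrak{sl}_3/\mathfrak h_1$. Consequently
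$$\mathfrak h_1=\langle \mathrm{diag}(0,1,-1),\ e,\ E_{23}\rangle,\qquad e=aE_{21}+bE_{13}\neq0.$$

The group $H_1$ has a non-trivial character, so $Q_2=L_2$ and $O=\mathrm{SL}_3/H_1$. If $ab=0$, then $H_1$ fixes a non-zero vector or covector, contradicting $\mathcal O(O)=\mathbb C$. Thus $e$ is regular nilpotent, and $O$ is the universal cover of the projectivized regular nilpotent orbit of $\mathfrak{sl}_3$.

Now let $X_{\rm ad}\subset\mathbb P(\mathfrak g_2)$ be the five-dimensional closed $G_2$-orbit. Following [BK], consider the projection
$$\mathfrak g_2=\mathfrak{sl}_3\oplus\mathbb C^3\oplus(\mathbb C^3)^*\longrightarrow\mathfrak{sl}_3.$$
The torus-fixed points of $X_{\rm ad}$ are the root lines of $\mathfrak{sl}_3$. So $X_{\rm ad}$ misses the centre of projection, and the projection is finite on it. For the same reason its image contains no semisimple line. The image is thus the projectivized nilpotent cone.

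The preimage of the regular orbit has complement of codimension two. It is therefore simply connected, and isomorphic to $O$. By (E), $X\cong X_{\rm ad}$ is homogeneous, a contradiction. So all pairs are linked, as required.

### 5.3. The case $O^T\ne\emptyset$

The weights of $N$ are now roots. Decompose $N$ into $L_Q$-submodules, called *levels*, according to the value of $(\nu,\lambda)$.

If (5) holds with $k\ge2$, the $\nu$-string through $\nu'$ has at least three elements. Then $\nu$ is a short root of a non-simply-laced factor, and $\nu'-\nu$ is a root. Outside type $G_2$, we also have $k=2$ and $\nu'$ long.

*Pairs in the same level are linked.* Otherwise (5) holds with $k\ge2$. Then $\rho=\nu'-\nu$ is a root of $L_Q$, and $(\nu',\rho)>0$ because $|\nu'|\ge|\nu|$. By $\mathfrak{sl}_2$-theory, $e_\rho e_{-\rho}N_{\nu'}\ne0$, so the pair is linked after all.

Thus $L_Q$ is transitive on the projectivization of each level, and the weights of a level form one $W_Q$-orbit. It remains to exclude the existence of several levels. Suppose there are at least two.

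Take $H=L_y$ with $y\in F^T$. Let $\Phi_H$ and $W_H$ be the root system and Weyl group of its Levi subgroup containing $T$. The system $\Phi_H$ has corank one and is contained in that of $L_P$. Let $s$ be the number of pairs $\pm\gamma$ of roots free at $y$.

There are $s$ surfaces as in Lemma 4(b) through $y$, and $c$ through $z$. Each has two $T$-fixed points in $O$ and two in $Z$, and each of these pairs is exchanged by a reflection. Also $O^T=W/W_H$ and $Z^T=W/W_Q$. Counting the surfaces, and computing $n$ at $y$ and at $z$, gives
$$\frac{s}{|W_H|}=\frac{c}{|W_Q|},\qquad s-|\Phi_H^+|=c-|\Phi_{L_Q}^+|. \tag{6}$$

If $s=1$, all the surfaces are conjugate, so $W_Q$ is transitive on the weights of $N$. Hence $s\ge2$.

The space $L/H$ has the homotopy type of the quotient of the corresponding maximal compact subgroups, which has real dimension $2(|\Phi^+|-|\Phi_H^+|)=2(n-s)$. By Poincaré duality, (C) applies with $e=s$. So $\lambda=\omega_\beta$ for a simple root $\beta$. All weights of $T_zX$ belong to the simple factor containing $\beta$, so the other factors act trivially. We may assume that $L$ is simple.

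Grade the roots by their coefficient of $\beta$. Take weights $\nu,\nu'$ of $N$ of degrees $-i,-j$ with $0<i<j$. By (5), $ki>j$. So $k\geq2$ and $\nu$ is short. If $k=2$, then $i<j<2i$, so $j\geq3$.

Degrees in types $B$ and $C$ are at most $2$, so $L$ is $F_4$ or $G_2$. In either case $\nu'$ is long: in $G_2$, a short $\nu'$ would force $k=2$, whereas the roots of degree $\pm3$ are long. There are therefore exactly two levels, and the root tables leave these possibilities:

| $L$ | $\beta$ | $(i,j)$ | dimensions of the levels |
|---|---|---|---|
| $G_2$ | $\alpha_1$ | $(2,3)$ | $1,2$ |
| $G_2$ | $\alpha_2$ | $(1,2)$ | $2,1$ |
| $F_4$ | $\alpha_2$ | $(2,3)$ | $3,2$ |
| $F_4$ | $\alpha_3$ | $(3,4)$ | $2,3$ |

Note that if $H\supset L_P$, the positive free roots are those of a sum of pieces $\mathfrak p_j$ which includes $\mathfrak p_1$.

For $G_2$, we have $H\supset L_P$, and (6) gives $s=3$. The pieces $\mathfrak p_j$ have dimensions $(2,1,2)$ or $(4,1)$. So we are in the first case, and the positive free roots are those of $\mathfrak p_1\oplus\mathfrak p_2$. These are all short. But the surface $X(\nu')$ provides a long free root, a contradiction.

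For $F_4$, (6) gives $s=5|W_H|/12=|\Phi_H^+|+1$. Among root systems of rank three this forces $\Phi_H=A_1\times A_2$ and $s=5$. Neither $B_3$ nor $C_3$ contains $A_1\times A_2$. So $H\supset L_P$ and $\alpha\in\{\alpha_2,\alpha_3\}$. Then $\dim\mathfrak p_1$ is $12$ or $6$, contradicting $s=5$.

This proves $(*)$ when $L$ is transitive on $O$.

## 6. The case $\bar H=P$

Now $R$ is transitive on $F\cong\mathbb A^r$. By Lemma 1 we may assume that **$\partial F$ is not a single $P$-orbit**, and we derive a contradiction.

We have $r\ge2$, so $\lambda=\omega_\beta$ is fundamental by (C). By Lemma 3(a), $L_P$ fixes a point $y\in F$, so $P$ is maximal and $\mu=\omega_\alpha$. The roots $\alpha,\beta$ belong to the same simple factor, since otherwise $P$ is transitive on $Z$. Replace $L$ by this factor. This changes neither the orbits nor $F$.

### Step 1. The point $y$ is fixed by $P$

Otherwise $e_\alpha$ does not vanish at $y$. Then $|\lambda|>|\mu|$ by (3), and $\alpha$ is a weight of $T_yF=\mathfrak r/\mathfrak r_y$.

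Filter $\mathfrak r$ by its lower central series. Since $G_y$ normalizes $\mathfrak r_y$ and surjects onto $P$, the graded pieces of $\mathfrak r/\mathfrak r_y$ are quotients of $L$-modules by $P$-submodules. In any $L$-module, $e_\alpha$ maps the zero weight space onto the $\alpha$-weight space. So $0$ is also a weight of $\mathfrak r/\mathfrak r_y$. Now (3) gives $|\lambda|=|\mu|$, a contradiction.

### Step 2. A flag in $F$

Choose a chain of $B$-stable normal subgroups of $R$ with one-dimensional quotients. Multiply it by $R_y$ and remove repetitions. This gives $B$-stable groups
$$R_y=V_0\subset V_1\subset\dots\subset V_r=R,$$
each normal of codimension one in the next.

Put $F_i=V_iy\cong\mathbb A^i$. The map $t_i:F_i\to V_i/V_{i-1}\cong\mathbb C$ is $B$-equivariant, where $B$ acts on the target by a character $\delta_i$. Its fibres are affine spaces, and its zero fibre is $F_{i-1}$. Choose $a_i\in\operatorname{Lie}V_i$ of weight $\delta_i$ with $t_i(\exp(ta_i)y)=t$.

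**Lemma 6.** *Each $\partial F_i$ is an irreducible Schubert variety $Z_{\xi_i}$, with $\xi_i\in\mu+\mathbb R\delta_i$. For $i\ge2$ we have $\delta_i\ne0$, and:*

*(a) $\partial F_i\setminus\partial F_{i-1}=Bz_{\xi_i}$;*

*(b) $F_i\setminus F_{i-1}$ is one $B$-orbit, and $U(\xi_i)$ is simply transitive on each non-zero fibre of $t_i$;*

*(c) the weights $\delta_1,\dots,\delta_{i-1}$ are, in some order, the weights $\gamma+k_\gamma\delta_i$ for $\gamma\in\Phi(\xi_i)$, with integers $k_\gamma\geq1$.*

*Proof.* For $i=1$ use (3). Let $i\ge2$, let $Z_\xi$ be a component of $\partial F_i$, and let $C$ be given by Lemma 2. The function $t_i$ is $U(\xi)$-invariant, hence non-constant on $C\cap F$. So $S=(\ker\delta_i)^0$ fixes $C$ pointwise.

Since $\mathcal L|_O$ comes from $Y$, we get $\xi|_S=\mu|_S$, that is, $\xi\in\mu+\mathbb R\delta_i$. As $\dim Z_\xi>0$, the weight $\xi$ is not dominant. So $\xi\neq\mu$ and $\delta_i\neq0$.

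If $\delta_i$ is not proportional to a root, then $Z^S$ is finite. The affine space $F_i^S$ is then a line, whose point at infinity is $z_\xi$. If $\delta_i$ is proportional to a root, the line $\mu+\mathbb R\delta_i$ contains at most two elements of $W\lambda$. Two such elements are exchanged by the reflection in that root, so their cells have different dimensions. In both cases $\xi$ is unique, and $\partial F_i$ is irreducible.

Choose $x\in C\cap F$ with $t_i(x)=1$. The orbit $U(\xi)x$ is free, closed in $F_i$ and of dimension $i-1$, so it equals $t_i^{-1}(1)$. This proves (b), and shows that $F_i\setminus F_{i-1}\subset X_\xi$.

The set $\overline{F_i}\setminus X_\xi$ is non-empty of pure codimension one. It lies in $\overline{F_{i-1}}\cup Z_\xi$ and does not contain $Z_\xi$. So it equals $\overline{F_{i-1}}$. Intersecting with $Z$ proves (a).

Along the line $\exp(ta_i)y$, the bundle $\ker dt_i$ is $T$-equivariantly trivial, with weights $\delta_1,\dots,\delta_{i-1}$. The fields $e_\gamma$, for $\gamma\in\Phi(\xi)$, form a basis of it for $t\neq0$, and vanish at $t=0$ by Step 1. A non-zero entry of their matrix is thus a monomial of degree $k\geq1$, with $\delta_j=\gamma+k\delta_i$. A non-zero term of the determinant gives (c). ∎

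### Step 3. Either $\alpha=\beta$, or $L$ has type $A$ and $\alpha,\beta$ are its two ends

For a variety $V$ paved by affine spaces, let $p_V(q)$ count the cells by dimension. Put $[k]=1+q+\dots+q^{k-1}$. We have $p_X=p_Z+q^rp_Y$. Poincaré duality on $X$, $Y$ and $Z$ turns this into $p_X=q^cp_Z+p_Y$. Hence
$$[r]\,p_Y=[c]\,p_Z.$$

Let $E=L\times^P\partial F\subset Y\times Z$, and let $E_z\subset Y$ be its fibre over $z$. By Lemma 6(a), $p_{\partial F}=[r]$. So $p_Z\,p_{E_z}=p_E=[r]\,p_Y$, and $p_{E_z}=[c]$.

Thus **both $\partial F$ and $E_z$ have at most one Schubert cell of each dimension**. Moreover $E_z$ is $Q$-stable and is not a single $Q$-orbit, since $E$ is not a single $L$-orbit.

Suppose $\alpha\neq\beta$, and let $\beta=\beta_1,\dots,\beta_k=\alpha$ be the path joining them in the Dynkin diagram. The set $\partial F$ contains a point $wz\notin Pz$, where $w$ is minimal in $wW_Q$. A reduced word for $w$ involves $s_\alpha$.

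Read this word from the right. A simple reflection other than $s_\beta$ can first occur only after one of its neighbours, since otherwise it fixes the current weight. As the diagram is a tree, $w\ge s_{\beta_k}\cdots s_{\beta_1}$. So $\partial F$ contains a $k$-dimensional cell outside $Pz$, and therefore $\dim Pz\le k-1$.

Now $Pz$ is a flag variety of the simple factor of $L_P$ containing $\beta_1,\dots,\beta_{k-1}$. A non-trivial flag variety of a simple group has dimension at least the rank, with equality only in type $A$. So this factor has type $A$ and has exactly these simple roots.

The same argument for $E_z$ shows that $\beta_2,\dots,\beta_k$ are the simple roots of a factor of $L_Q$ of type $A$. Hence the path is the whole diagram, and $L$ has type $A_k$, $B_2$ or $G_2$.

In the last two cases $\dim Y=\dim Z$, so $c=r\geq3$. By (C) and the bound on $c$, the integral cohomology rings of $Z$, of $X$ and of $O$ agree in degrees at most $4$. The cohomology of $O$ is that of $Y$.

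However, by Chevalley's formula, the square of the ample generator has divisibility $1$ and $2$ on the two flag varieties $\mathbb P^3$ and $Q^3$ of $B_2$. It has divisibility $1$ and $3$ on those of $G_2$. This contradiction proves the claim of this step.

### Step 4. Consequences for the weights

We now have $|\lambda|=|\mu|$. By (3), applied to $a_i$,
$$\delta_i=0\quad\text{or}\quad(\delta_i,\mu)<0. \tag{7}$$
A line meets a sphere in at most two points. So (3) and Lemma 6 also give
$$\lim_{t\to\infty}\exp(ta_i)y=z_{\xi_i},\qquad \xi_i=\mu+m_i\delta_i,\qquad m_i\in\mathbb Z_{\ge1}. \tag{8}$$
Since $\xi_1=\lambda$, we have $\delta_1=0$ when $\alpha=\beta$.

Put $\delta=\delta_r$, $\xi=\xi_r$ and $a=a_r$. The linear form defining $\operatorname{Lie}V_{r-1}$ is a highest weight vector of $\mathfrak r^*$. Hence **$\delta$ is antidominant, and we may choose $a$ to be a lowest weight vector of $\mathfrak r$**.

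We can now exclude $L=G_2$. Here $\alpha=\beta$, there is one cell of each dimension, and (8) determines the weights below.

- If $\alpha=\alpha_2$, then $r\ge3$ by $P$-stability of $\partial F$. We have $\delta_2=-\alpha_2$ and $\delta_3=-3\alpha_1-\alpha_2$. No $\delta_2-k\delta_3$ with $k\geq1$ is a root, contradicting Lemma 6(c).
- If $\alpha=\alpha_1$, the successive values of $\delta_2,\delta_3,\delta_4$ are $-\alpha_1$, $-\alpha_1-\alpha_2$, $-3\alpha_1-\alpha_2$. The first two are not antidominant, so $r\ge4$. No $\delta_3-k\delta_4$ with $k\geq1$ is a root, again a contradiction.

### Step 5. The case where $\delta$ is a multiple of $\mu$

Write $\delta=-e\mu$ with $e$ a positive integer. Then $\xi=-\mu$ and $\partial F=Z$, and $\Phi(\xi)$ is the set of roots of $P^u$. With $d=\dim Y$, we get $\dim Z=d$, $r=c=d+1$ and $n=2d+1$.

So $Y=E_z$ has one cell of each dimension. Such a flag variety is a projective space, an odd-dimensional quadric, or a flag variety of $G_2$. Up to renumbering, therefore, $\alpha=\alpha_1$ in type $A_l$, $B_l$ or $C_l$, with $l\geq2$ in the last two types.

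In type $B_l$, we have $\mu=\varepsilon_1$ and $\delta_1=0$. The subspace $T_yF_{r-1}$ is an $L_P$-submodule, being the kernel of a $B$-eigenform whose weight is a character of $L_P$. By Lemma 6(c), exactly one of its weights is a multiple of $\varepsilon_1$, and this weight must be $\delta_1=0$. By Lemma 6(c) and (7), another of its weights is $b\varepsilon_1+\varepsilon_2$ with $b<0$. As $\varepsilon_2$ is a root of $L_P$, the weight $b\varepsilon_1$ also occurs, a contradiction.

In types $A_l$ and $C_l$, every root $\gamma$ of $P^u$ satisfies $\gamma\neq\mu$ and $(\gamma,\mu)\ge|\mu|^2$. So (7) forces $k_\gamma e\ge2$ in Lemma 6(c). The sum of the weights of $T_yX$ is
$$-\sum_\gamma\gamma+\delta+\sum_\gamma(\gamma+k_\gamma\delta)=-\Big(e+\sum_\gamma k_\gamma e\Big)\mu .$$
Thus the Fano index of $X$ is at least $2d+1=n$. By the Kobayashi–Ochiai theorem [KO], $X$ is a projective space or a smooth quadric. It is then homogeneous, a contradiction.

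### Step 6. The case where $\delta$ is not a multiple of $\mu$

Here $\alpha=\beta$. Indeed, in the other case of Step 3, $P$ has only two orbits on $Z$, so $\partial F=Z$ and $\xi=-\mu$.

Applying Lemma 6(c) to $\delta_1=0$, we see that $\delta$ is proportional to a root. The corresponding reflection $s$ exchanges $\mu$ and $\xi$, and sends $\delta$ to $-\delta$. We use it to construct an automorphism of $X$ that moves $Z$.

Let $x=\exp(a)y$. Then $Bx=F\setminus F_{r-1}$. The divisor $F_{r-1}$ is not $P$-stable, because $\delta$ is not a character of $P$. So the open orbit $Lx$ has complement of codimension at least two in $X$. In particular it is simply connected, and $L_x=P_x$ is connected.

The set of roots of $P$ is the disjoint union of $\Phi(\xi)$ and
$$\Psi=\{\gamma:(\gamma,\mu)\ge0,\ (\gamma,\xi)\ge0\}.$$
*We claim that $e_\gamma$ vanishes at $x$ for every $\gamma\in\Psi$.*

If $(\gamma,\delta)\ge0$, then $e_\gamma$ kills the extremal vector $a$ and vanishes at $y$, so the claim holds.

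Suppose $(\gamma,\delta)<0$ and $e_\gamma$ does not vanish at $x$. The group $\ker\delta$ fixes $x$. By Lemma 6(b), its weights on $T_xF$ are the restrictions of the elements of $\Phi(\xi)\cup\{0\}$. Hence
$$\gamma'=\gamma-l\delta\in\Phi(\xi)\cup\{0\}\quad\text{for some }l\in\mathbb Z.$$
We have $(\delta,\xi)=-(\delta,\mu)>0$. If $\gamma'=0$, then $l<0$ and $(\gamma,\xi)<0$, which is false. So $(\gamma',\xi)<0\le(\gamma,\xi)$, and $l\ge1$. But then
$$|\gamma'|^2=|\gamma|^2-l\langle\delta,\gamma^\vee\rangle|\gamma|^2+l^2|\delta|^2>2|\gamma|^2,$$
which is impossible outside type $G_2$. This proves the claim.

By dimension,
$$\operatorname{Lie}L_x=\operatorname{Lie}(\ker\delta)\oplus\bigoplus_{\gamma\in\Psi}\mathbb Ce_\gamma .$$
So a representative $\dot s$ of $s$ normalizes $L_x$. The automorphism $gx\mapsto g\dot sx$ of $Lx$ extends by (E) to an automorphism $\sigma$ of $X$. Taking $g\in T$ gives
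$$\sigma(\exp(ta)y)=\dot s\exp(t^{-1}a)y .$$
Letting $t\to\infty$, we obtain $\sigma(z_\xi)=\dot sy\in O$.

But $\sigma$ normalizes $\mathrm{Aut}^0(X)$, so it preserves the unique closed orbit $Z$. This is the final contradiction.

Therefore $\partial F$ is a single $P$-orbit, and $(*)$ holds by Lemma 1. Together with Proposition 5 and §5, this proves Theorem 1. ∎

**Proof of Theorem 2.** If a connected group acts with at most two orbits, so does $\mathrm{Aut}^0(X)$. Either it is transitive, or Theorem 1 and Pasquier's theorem apply. The converse, and the automorphism groups needed for the last assertion, are given in [Pa]. ∎

## 7. Sharpness

**The full automorphism group is needed in Theorem 1.** The stabilizer in $\mathrm{SO}_5$ of a line $\ell$ on the quadric threefold has two orbits. The plane $\ell^\perp$ is tangent to the quadric along $\ell$, and defines an invariant line subbundle of the rank-two normal bundle. So the blow-up has at least three orbits.

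**Picard number one is needed in Theorem 1.** On $\mathbb P^1$, equip
$$\mathcal E=\mathcal O(1)^{2}\oplus\mathcal O\oplus\mathcal O(-1)^{2}$$
with its natural non-degenerate quadratic form. Let $X$ be the bundle of isotropic lines in $\mathcal E$. It is a smooth fourfold of Picard number two.

The group $\mathrm{Aut}^0(X)$ preserves the fibration, the tautological line bundle, and hence the Harder–Narasimhan filtration of $\mathcal E$. So it preserves $Z=\mathbb P(\mathcal O(1)^2)$ and, as above, a line subbundle of $N_{Z/X}$.

The group $\mathrm{SL}_2$ is transitive on the base. The orthogonal automorphisms of $\mathcal E$ induce the whole stabilizer of the line in each fibre, because the bundle of nilradicals $\mathcal O(1)^2\oplus\mathcal O(2)$ is globally generated. Thus $\mathrm{Aut}^0(X)$ has exactly two orbits on $X$, but $(*)$ fails.
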